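\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Localization for multi-frequency operators on $\mathbb{Z}^d$]{A short proof of Anderson localization for multi-frequency quasi-periodic operators on $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Jitomirskaya--Liu--Shi theorem on large coupling localization for analytic quasi-periodic operators on $\mathbb{Z}^d$ with any number of frequencies.
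\end{abstract}

\maketitle

\section{Introduction and main results}

Localization for quasi-periodic operators is best understood when the phase lives on a circle. In that setting results on $\Z^d$ go back to Chulaevsky--Dinaburg \cite{cd}. General analytic potentials can now be treated there at a fixed Diophantine frequency, at large coupling for all $d$ \cite{csz} and at all positive Lyapunov exponents for $d=1$ \cite{gj}. When both the lattice and the torus have higher dimension, the available proofs combine the method of Bourgain--Goldstein \cite{bg} with a multi-scale analysis in the tradition of Fr\"ohlich--Spencer \cite{fs}. Bourgain--Goldstein--Schlag \cite{bgs} treated two frequencies on $\Z^2$, and Bourgain \cite{gafa} treated $d$ frequencies on $\Z^d$. Jitomirskaya--Liu--Shi \cite{jls} allowed any number of frequencies and long-range hopping, and shortened the multi-scale step; see also \cite{liu} for quantitative versions of that step. The simplest proof of the general theorem known to us is that of \cite{jls}, which refers to \cite{gafa} for the removal of frequencies and the elimination of the energy. Here we give a simpler proof that includes both of these parts.

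Let $S$ be a self-adjoint Toeplitz operator on $\ell^2(\Z^d)$ with
\begin{equation}\label{hop}
|S(n,n')|\le e^{-\rho|n-n'|},\qquad \rho>0,
\end{equation}
where $|n|=\max_j|n_j|$. Let $b=b_1+\dots+b_d$ with all $b_j\ge1$. Write points of $\T^b$ in blocks, $x=(x^1,\dots,x^d)$ with $x^j\in\T^{b_j}$, and put $n\omega=(n_1\omega^1,\dots,n_d\omega^d)$. For a real analytic $v:\T^b\to\R$ we study
\begin{equation}\label{op}
H(x)=S+\lambda v(x+n\omega)\delta_{nn'},\qquad n,n'\in\Z^d .
\end{equation}
We call $v$ \emph{non-degenerate} if, for each $j$, it is a nonconstant function of $x^j$ whatever the values of the other blocks.

\medskip
{\bf Example.} If $f$ is a nonconstant analytic function on $\T^{b_0}$ and all $b_j=b_0$, then $v(x)=f(x^1+\dots+x^d)$ is non-degenerate. This gives the potentials $f(\theta+n_1\omega^1+\dots+n_d\omega^d)$ with $b_0$ and $d$ arbitrary.
\medskip

By Anderson localization we mean pure point spectrum with exponentially decaying eigenfunctions. Lebesgue measure is denoted by $\mes$.

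\begin{thm}[{\cite[Theorem 1.1]{jls}}]\label{mthm}
Let $v$ be non-degenerate and $\delta>0$. There is $\lambda_0=\lambda_0(\delta,v,\rho,b,d)$ such that for every $\lambda\ge\lambda_0$ and every $x\in\T^b$ there is a set $\Omega\subset\T^b$ with $\mes(\T^b\setminus\Omega)\le\delta$ for which $H(x)$ has Anderson localization whenever $\omega\in\Omega$.
\end{thm}

{\bf Remarks.}
\begin{enumerate}
\item The set $\Omega$ we construct depends on $x$ only through a null set, and the eigenfunctions decay at rate at least $\min(\rho,1)/5$.
\item We quote only textbook results: quantifier elimination with polynomial bounds, the basic structure of semi-algebraic sets, and Cartan's estimate for a scalar function of one variable.
\item Our large deviation estimate concerns one sparse sequence of scales. The all-scales estimate for Dirichlet Green's functions in \cite[Theorem 4.1]{jls} is not needed, and we do not reprove it.
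\end{enumerate}

The overall plan is Bourgain's \cite{gafa}. One removes frequencies that permit a lacunary sequence of resonances, obtains an annulus of good sites, and applies Cartan's estimate using two earlier scales. The energy is then eliminated as in \cite{bg,bgs}. From \cite{jls} we take the idea of deducing decay directly from one small scale and a norm bound. The simplification comes from three changes.

First, we never invert $H-E$ on a finite region. A site is good if $(\lambda^{-1}H-E)g=\delta_n$ has a good approximate solution near it, and this is measured by one number, the value of a least squares problem. No boundary conditions occur. The elementary regions, the geometry at their corners and the resolvent expansions of \cite{bgs,gafa,jls,liu} are all replaced by a maximum principle. Left inverses appear in the multi-scale analysis of Berti--Bolle \cite{bb}, and restricting only the domain of an operator is familiar from the local lower norms of Lindner--Seidel \cite{ls}.

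Second, after a linear change of variables on the torus, all estimates in the phase take place on circles. The matrix-valued Cartan estimate in several variables, with its Schur complements, is replaced by the scalar estimate for one determinant, which is bounded by counting singular values.

Third, the removal of frequencies becomes elementary. In \cite{gafa,jls} it rests on an elimination lemma \cite[Lemma 1.18]{gafa} and on a decomposition lemma derived from the Yomdin--Gromov parametrization with polynomial bounds (for which see \cite{bn}). We replace the former by a dimension count and the latter by Lemma \ref{steep}. That lemma selects one steep plane over each frequency and bounds from below the volume the planes sweep out; Katz--Rogers \cite{kr} use a similar selection for tubes. The resulting Theorem \ref{freq} provides both the good annulus and the elimination of the energy.

Section 2 introduces good sites and proves Theorem \ref{freq}. Section 3 contains the inductive step, Theorem \ref{step}. Section 4 starts the induction and proves Theorem \ref{mthm}.

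\section{Preparations}

\subsection{Notation}
We write $|\cdot|$ for the maximum norm and for cardinality, and $\|\cdot\|$ for the $\ell^2$ norm and the operator norm. Let $\Lambda_R=\{n\in\Z^d:|n|\le R\}$, and let $\chi_\Lambda$ be multiplication by the indicator of $\Lambda$. The section of a set $X$ over $x$ is $X(x)$. The product of two vectors of equal length is taken coordinatewise, and $\{y\}$ is the vector of fractional parts of $y$. We regard $\Z^d$ as a subset of $\Z^b$ by repeating $n_j$ exactly $b_j$ times. This changes neither $|n|$ nor $n\omega$. A \emph{site} is a point of $\Z^d$. Frequencies are taken in $[0,1]^b$.

We may assume $\rho\le1\le\lambda$. Put
\[
T=T(\theta,\omega,E)=\lambda^{-1}H(\theta)-E .
\]
All energies lie in $[-E_0,E_0]$, where $E_0=\max|v|+\sum_n e^{-\rho|n|}$. This interval contains the spectra of $\lambda^{-1}H$ and of its restrictions. Unless stated otherwise, the constants $C,c>0$ and the meaning of ``large'' depend only on $v,\rho,b,d$.

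A \emph{coordinate circle} is a set $\{\theta+se_a:s\in\T\}\subset\T^b$ with $1\le a\le b$.

\begin{lem}\label{coord}
In proving Theorem \ref{mthm} we may assume that $v$ is nonconstant on every coordinate circle.
\end{lem}
\begin{proof}
Fix $j$ and let $m=b_j$. For an integer $q$, the vectors
\[
u_1=(1,q,\dots,q^{m-1}),\qquad u_i=e_i+qu_1\quad(2\le i\le m)
\]
form a basis of $\Z^m$. For fixed $l\in\Z^m\setminus\{0\}$, each $l\cdot u_i$ is a nonzero polynomial in $q$. By Weyl's criterion the circles $\R u_i \bmod \Z^m$ equidistribute in $\T^m$ as $q\to\infty$. By compactness, the oscillation of $v$ in $x^j$ is bounded below uniformly in the other blocks. So for large $q$, $v$ is nonconstant on every translate of each of these circles. Use such a basis in every block, for both $x$ and $\omega$. This change of variables preserves measure and commutes with $\omega\mapsto n\omega$.
\end{proof}

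We make this assumption from now on.

\subsection{Approximate Green's functions}
For a large integer $L$ let $\kappa_L=\rho/2+1/L$, so that $\kappa_L\le3\rho/4$. Define
\begin{equation}\label{Delta}
\Delta_L(\theta,\omega,E)=L^d\min_{\operatorname{supp}g\subset\Lambda_L}
\Big(\big\|e^{\kappa_L|\cdot|}(Tg-\delta_0)\big\|^2+e^{-2L}\|g\|^2\Big)^{1/2}.
\end{equation}
Here $Tg-\delta_0$ is a function on all of $\Z^d$.

\begin{defn}
Given $(\theta,\omega,E)$, a site $n$ is \emph{$L$-good} if $\Delta_L(\theta+n\omega,\omega,E)\le8$.
\end{defn}

\begin{lem}\label{poly}
If $|E-E'|\le e^{-2L}$, then $\Delta_L(\theta,\omega,E)\le2\Delta_L(\theta,\omega,E')$. Moreover, there is a real polynomial $P_L(\theta,\omega,E)$ of degree at most $CL^{d+2}$ such that, for $\theta\in[0,2]^b$ and $\omega\in[0,1]^b$,
\begin{equation}\label{sand}
\Delta_L>8\ \Longrightarrow\ P_L>0\ \Longrightarrow\ \Delta_L>2 .
\end{equation}
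\end{lem}
\begin{proof}
If $|u|\le e^{-2L}$ on $\Lambda_L$, then $\|e^{\kappa_L|\cdot|}ug\|\le e^{-L}\|g\|$ for $g$ supported in $\Lambda_L$. So adding $u$ to the diagonal of $T$ changes \eqref{Delta} by at most a factor $2$. This proves the first claim.

Truncate the Fourier series of $v$ at order $CL$ and replace the exponentials by Taylor polynomials. This gives a real polynomial of degree $CL^2$ within $e^{-2L}$ of $v$ on $[-2L,2L]^b$. Use it in place of $v$ on $\Lambda_L$ to define $\tilde T$ and $\tilde\Delta_L$. Then $\Delta_L/2\le\tilde\Delta_L\le2\Delta_L$. Now $L^{-d}\tilde\Delta_L$ is the distance in $\ell^2\oplus\ell^2$ from $(\delta_0,0)$ to the span of the independent vectors $(e^{\kappa_L|\cdot|}\tilde T\delta_m,e^{-L}\delta_m)$, $m\in\Lambda_L$. Its square is a ratio $\Gamma_1/\Gamma_0$ of Gram determinants, with $\Gamma_0>0$. These are real polynomials of degree at most $CL^{d+2}$. Take $P_L=L^{2d}\Gamma_1-16\Gamma_0$, which is positive exactly when $\tilde\Delta_L>4$.
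\end{proof}

\subsection{Semi-algebraic sets}
In this subsection $C$ and $c$ depend only on the number of variables. A set has \emph{degree at most $D$}, where $D\ge2$, if it is a Boolean combination of at most $D$ sets $\{P>0\}$ with $P$ a real polynomial of degree at most $D$. Such a set meets any line in at most $D^C$ intervals, some of which may be points. We use the following standard facts.
\begin{itemize}
\item A set obtained from boundedly many sets of degree at most $D$ by a first-order formula in boundedly many real variables has degree at most $D^C$ \cite[Theorem 14.16]{bpr}. All degree bounds below follow from this.
\item A semi-algebraic set with finite fibers over $\R^r$ has dimension at most $r$, and so do its projections. A semi-algebraic subset of $\R^m$ of dimension less than $m$ is null. A semi-algebraic function is $C^1$ on an open set of full measure in its domain. See \cite[Chapters 4 and 7]{vdd}.
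\end{itemize}
Part (i) of the next lemma is a form of Wongkew's bound \cite{won}.

\begin{lem}\label{basic}
{\rm(i)} Let $X\subset[0,1]^m$ have degree at most $D$, and let $0<\eta\le1$. Then $\mes(X+[-\eta,\eta]^m)\le\mes X+D^C\eta$. The points $x\in X$ with $x+[-\eta,\eta]^m\not\subset X$ form a set of measure at most $D^C\eta$.

{\rm(ii)} Let $X\subset[0,1]^m\times[-1,1]^{m'}$ have degree at most $D$, and let $Y$ be its projection to $[0,1]^m$. There is a map $f$ on $Y$ with graph in $X$ such that, for every $K>0$, the set $Y_K$ of interior points of $Y$ near which $f$ is $K$-Lipschitz has degree at most $D^C$, and $\mes(Y\setminus Y_K)\le D^C/K$.
\end{lem}
\begin{proof}
(i) Thickening by $\eta$ in one coordinate direction adds length at most $D^C\eta$ on each line in that direction. Do this in each direction in turn. For the second claim, apply the same argument to $[-1,2]^m\setminus X$.

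(ii) Choose the coordinates of $f$ one at a time, each as the midpoint of the leftmost interval of possible values. Then the graph of $f$ and the set $Y_K$ have degree at most $D^C$. On a line in direction $e_a$, each level set of a component $f_i$ consists of at most $D^C$ intervals. Hence $f_i$ takes almost every value at most $D^C$ times on that line, and $\int_Y|\partial_af_i|\le 2D^C$. Now apply Chebyshev's inequality to $\sum_{a,i}|\partial_af_i|$.
\end{proof}

The next lemma allows us to substitute $\{n\omega\}$ for a free variable. The point is that a single exceptional set serves for all $n$. For $I\subset\{1,\dots,b\}$ we write $\omega_I=(\omega_a)_{a\in I}$.

\begin{lem}\label{steep}
Let $I\neq\emptyset$, $m\ge0$, $2\le D\le K\le M$ and $0<\eta\le1/M$. Let $\cS\subset[0,1]^b\times[0,1]^I\times[0,1]^m$ have degree at most $D$ and $\mes\cS<\eta^{2b+m}$. Then there is a set $F\subset[0,1]^b$ with $\mes F\le D^C/K$ such that
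\[
\cS'=\big\{(\omega,z):\ \omega\notin F,\ (\omega,\{n\omega_I\},z)\in\cS\text{ for some }n\in\Z^I\text{ with all }K\le|n_a|\le M\big\}
\]
has degree at most $M^C$ and measure at most $M^C\eta$.
\end{lem}
\begin{proof}
Let $F$ be the set of $\omega$ for which there are $y$, $z$ and a \emph{real} vector $n\in\R^I$, with all $K\le|n_a|\le M$, such that
\begin{equation}\label{plane}
(\omega+h,\ y+nh_I,\ z+u)\in\cS\qquad\text{whenever }|h|,|u|\le\eta .
\end{equation}
It has degree at most $D^C$, so $\cS'$ has degree at most $M^C$. The set $\cS'$ is covered by the at most $M^C$ sets
\[
X_{n,q}=\{(\omega,z):(\omega,n\omega_I-q,z)\in\cS\},\qquad n,q\in\Z^I,\quad K\le|n_a|\le M,\quad |q|\le M .
\]
If $(\omega,z)+[-\eta,\eta]^{b+m}\subset X_{n,q}$, then $\omega\in F$. So Lemma \ref{basic}(i) gives $\mes\cS'\le M^C\eta$.

It remains to bound $\mes F$. By Lemma \ref{basic}(ii), choose $y(\omega)$ and $n(\omega)$ in \eqref{plane} so that $(y,n/M)$ is locally $K/4$-Lipschitz on a set $Y'\subset F$ of degree at most $D^C$, with $\mes(F\setminus Y')\le D^C/K$. We claim that $Y'$ contains no cube of side $\eta$. Lemma \ref{basic}(i) then gives $\mes Y'\le D^C\eta\le D^C/K$, which finishes the proof.

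Suppose $\mathcal Q$ is such a cube. By convexity $(y,n/M)$ is $K/4$-Lipschitz on $\mathcal Q$. Fix $\omega^*\in\mathcal Q$. On the $|I|$-dimensional cube of those $\omega\in\mathcal Q$ that agree with $\omega^*$ off $I$, put
\[
\Phi(\omega)=y(\omega)+n(\omega)(\omega^*-\omega)_I .
\]
Then
\[
|\Phi(\omega)-\Phi(\omega')|\ge\Big(K-\frac K4-\frac{\eta MK}4\Big)|\omega-\omega'|\ge|\omega-\omega'| ,
\]
so the image of $\Phi$ has measure at least $\eta^{|I|}$. By \eqref{plane} with $h=\omega^*-\omega$, the section of $\cS$ over each point $(\omega^*,\Phi(\omega))$ has measure at least $\eta^m$. Integrating over $\omega^*$ gives $\mes\cS\ge\eta^{b+|I|+m}$, a contradiction.
\end{proof}

The following theorem takes the place of the Claim in \cite[p.~694]{gafa}.

\begin{thm}\label{freq}
Given $b$ and $r\ge0$, there are $A_0$ and $N_0$ such that for all integers $A\ge A_0$ and $N\ge N_0$ there are $B$ and $D_0$ with the following property. Let $D\ge D_0$ and $K_i=D^{A^i}$, and let $\cB\subset[0,1]^b\times\R^r\times[0,1]^b$ have degree at most $D$. Call $\omega$ \emph{thin} if no section $\cB(\omega,t)$, $t\in\R^r$, contains a segment of length $D^{-B}$ parallel to a coordinate axis. Then, outside a set of measure at most $1/D$, every thin $\omega$ satisfies the following.
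\begin{itemize}
\item[(a)] For every $t$ there is $0\le i<N$ such that $\{n\omega\}\notin\cB(\omega,t)$ for all $n\in\Z^b$ with $K_i<|n|\le K_{i+1}$.
\item[(b)] If $r=0$, then $\{n\omega\}\notin\cB(\omega)$ for all $n\in\Z^b$ with $K_b<|n|\le K_N$.
\end{itemize}
\end{thm}
\begin{proof}
Delete from $\cB$ all points whose $\omega$ is not thin. What remains has degree at most $D^C$. Let $J=r+1$. Call $n^1,\dots,n^J\in\Z^b$ \emph{lacunary} if there are a set $I\ne\emptyset$ and indices $0\le i_1<\dots<i_{J+1}$ such that, for all $j$,
\begin{equation}\label{lac}
|n^j_a|\le K_{i_1}\quad(a\notin I),\qquad K_{i_j+1}<|n^j_a|\le K_{i_{j+1}}\quad(a\in I).
\end{equation}
Call $\omega$ \emph{exceptional} if, for some $t$ and some lacunary sequence with all $|n^j|\le K_N$, all the points $\{n^j\omega\}$ lie in $\cB(\omega,t)$. We bound the measure of the exceptional set in Steps 1 and 2, and deduce (a) and (b) in Step 3.

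\smallskip
\emph{Step 1: eliminating $t$.} Fix $I$, the indices $i_1<\dots<i_{J+1}\le N$, and the integers $n^j_a$ with $a\notin I$. Complete each $y^j\in[0,1]^I$ to a point $\hat y^j\in[0,1]^b$ by the coordinates $\{n^j_a\omega_a\}$, $a\notin I$. The set
\[
\cS_1=\{(\omega,y^1,\dots,y^J):\ \hat y^1,\dots,\hat y^J\in\cB(\omega,t)\text{ for some }t\}
\]
has degree at most $K_{i_1}^C$. Pick $a\in I$ and freeze all variables except $s_j=y^j_a$, $1\le j\le J$. The condition $\hat y^j\in\cB(\omega,t)$ says that $s_j$ lies in a set $X_j(t)$, which is a finite union of intervals of length at most $D^{-B}$. So the section of $\cS_1$ lies within distance $D^{-B}$ of
\[
Z=\bigcup_{t\in\R^r}\partial X_1(t)\times\dots\times\partial X_J(t)\subset[0,1]^J .
\]
Each product is finite, so $\dim Z\le r<J$ and $Z$ is null. Also $Z$ has degree at most $D^C$. Lemma \ref{basic}(i) and Fubini's theorem give $\mes\cS_1\le D^{C-B}$.

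\smallskip
\emph{Step 2: substitution.} For $j=1,\dots,J$ apply Lemma \ref{steep} to $\cS_j$, with
\[
y=y^j,\qquad z=(y^{j+1},\dots,y^J),\qquad K=K_{i_j+1},\qquad M=K_{i_{j+1}},
\]
and put $\cS_{j+1}=\cS_j'$. The degree of $\cS_j$ is at most $K_{i_j}^C$, which is less than $K=K_{i_j}^A$ for large $A$. So the $j$th application removes frequencies of measure at most $K_{i_j}^{C-A}\le K_{i_1}^{C-A}$. If $\mes\cS_j\le\varepsilon$ and $\varepsilon^c\le1/K_N$, we may take $\eta=\varepsilon^c$ and obtain $\mes\cS_{j+1}\le K_N^C\varepsilon^c$. Since $K_N$ is a fixed power of $D$, for $B$ large in terms of $A$ and $N$ all $J$ applications are allowed, and $\mes\cS_{J+1}\le K_N^{-A}$.

A frequency that is exceptional with the data fixed in Step 1 has either been removed or lies in $\cS_{J+1}$. These frequencies have measure at most $(J+1)K_{i_1}^{C-A}$. For each $i_1$ there are at most $2^{b+N}(3K_{i_1})^{bJ}$ choices of the data. So if $A\ge C+bJ+2$ and $D\ge D_0$, the exceptional set has measure at most $1/D$.

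\smallskip
\emph{Step 3: finding lacunary sequences.} Let $K_b<|n|\le K_N$. At most $b-1$ of the numbers $|n_a|$ are $\le K_b$, so one of the $b$ intervals $(K_i,K_{i+1}]$, $0\le i<b$, contains none of them. Hence $n$ alone is a lacunary sequence with $J=1$. This proves (b).

For (a) it suffices to show that, for $N\ge N_0(b,r)$, any vectors $m^0,\dots,m^{N-1}$ with $K_i<|m^i|\le K_{i+1}$ contain a lacunary subsequence of length $J$. Define the \emph{level} of an integer $l$ as the least $i\ge0$ with $|l|\le K_i$. Condition \eqref{lac} involves only the levels of the coordinates. The level vector of $m^i$ has maximum $i+1$, so it has finitely many possible values. If there were no such $N_0$, K\"onig's lemma would give an infinite unbounded sequence of level vectors with no lacunary subsequence. Pass to a subsequence along which each coordinate is constant or tends to infinity. Let $I\neq\emptyset$ be the set of coordinates of the second kind, and let $i_1$ bound the constant ones. Successively choose a $j$th term whose levels in $I$ all exceed $i_j+1$, and let $i_{j+1}$ be its largest level. This subsequence is lacunary, a contradiction.
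\end{proof}

\section{Maximum principle and Cartan's Lemma}

\begin{lem}\label{max}
Let $L$ be large, $\kappa=\kappa_{2L}$, and let $\psi:\Z^d\to\C$ be polynomially bounded. If $n$ is $L$-good, then
\begin{equation}\label{sub}
|\psi(n)|\le e^L\|\chi_{n+\Lambda_L}T\psi\|+CL^{-d/2}\sup_m e^{-\kappa|m-n|}|\psi(m)| .
\end{equation}
Consequently, if $U$ is a finite set of $L$-good sites, the following hold.
\begin{itemize}
\item[(i)] If $\psi$ is supported in $U$, then $\|\psi\|\le2e^L|U|^{1/2}\|T\psi\|$.
\item[(ii)] If $T\psi=0$ on $U+\Lambda_L$, then $|\psi(n)|\le\sup_{m\notin U}e^{-\kappa|m-n|}|\psi(m)|$ for all $n$.
\end{itemize}
\end{lem}
\begin{proof}
Translating the minimizer in \eqref{Delta}, we get $g$ supported in $n+\Lambda_L$ with $\|g\|\le e^L$, such that $w=Tg-\delta_n$ satisfies $\|e^{\kappa_L|\cdot-n|}w\|\le8L^{-d}$. By self-adjointness,
\[
\psi(n)=\langle T\psi,g\rangle-\langle\psi,w\rangle .
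\]
Now \eqref{sub} follows from the Cauchy--Schwarz inequality, because $\sum_me^{-2(\kappa_L-\kappa)|m|}\le CL^d$.

For large $L$ we have $CL^{-d/2}\le1/2$. For (i), apply \eqref{sub} at a point where $|\psi|$ is largest. For (ii), the function $m\mapsto e^{-\kappa|m-n|}|\psi(m)|$ attains its maximum. If it does so at a point of $U$, then \eqref{sub} at that point and the triangle inequality bound the maximum by half of itself, so $\psi=0$. Otherwise (ii) is immediate.
\end{proof}

We use Cartan's estimate \cite[Chapter I, Theorem 11]{levin} in the following form. If $f$ is holomorphic on $|z|\le6\epsilon$, with $|f(0)|=1$ and $|f|\le e^\mu$ for some $\mu>0$, then for all real $t$
\begin{equation}\label{cartan}
\mes\{s\in[-\epsilon,\epsilon]:|f(s)|<e^{-t}\}\le C\epsilon e^{-t/\mu},
\end{equation}
with an absolute constant $C$. For a linear map $W$ on $\C^p$, let $\nu(W)=\min_{\|\psi\|=1}\|W\psi\|$ be its least singular value.

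\begin{lem}\label{mcl}
Let $W(z):\C^p\to\ell^2(\Z^d)$ be holomorphic on $|z|\le6\epsilon$. Let $M,\tau\ge1$ and $0<\sigma\le1$. Suppose that $\nu(W(0))\ge e^{-\tau}$, that all but at most $M$ singular values of $W(0)$ are at least $\sigma$, and that $\|W(z)-W(0)\|\le\sigma/p$. Then
\[
\mes\{s\in[-\epsilon,\epsilon]:\nu(W(s))<e^{-t}\}\le C\epsilon e^{-t/(3M\tau)} .
\]
\end{lem}
\begin{proof}
The singular values of the left inverse $W^+=(W(0)^*W(0))^{-1}W(0)^*$ are the reciprocals of those of $W(0)$. Consider the $p\times p$ matrix
\[
V(z)=W^+W(z)=1+W^+\big(W(z)-W(0)\big).
\]
By the min-max principle its singular values are at most $1+e^\tau$, and all but at most $M$ of them are at most $1+1/p$. So the product of any collection of them is at most $e^\mu$, where $\mu=3M\tau$. Therefore $f=\det V$ satisfies $f(0)=1$, $|f|\le e^\mu$, and
\[
|f(s)|\le e^\mu\nu(V(s))\le e^{2\mu}\nu(W(s)).
\]
Apply \eqref{cartan} with $t-2\mu$ in place of $t$.
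\end{proof}

We now fix the scales. Choose an integer $A\ge d+6$ allowed by Theorem \ref{freq} for both $r=0$ and $r=b+1$, and an integer $N\ge1$ allowed for both. For a large integer $L_0$ put
\[
L_{k+1}=L_k^{A^N}.
\]
Any fixed number of consecutive scales are thus bounded by fixed powers of each other.

\begin{defn}
Let $k\ge1$. A frequency $\omega$ is \emph{$k$-admissible} if, for every $E$, the set $\{\theta:\Delta_{L_k}(\theta,\omega,E)>1\}$ meets every coordinate circle in measure at most $e^{-L_{k-1}^2}$.
\end{defn}

Let $\Sigma_k(\theta,\omega)$ be the set of eigenvalues of the $N$ restrictions of $\lambda^{-1}H(\theta)$ to the cubes $\Lambda_R$ with $R=L_k^{A^i}$, $1\le i\le N$. It has at most $CL_{k+1}^d$ elements.

\begin{thm}\label{step}
Let $L_0$ be large and $k\ge2$. There is a set $F_k$ with $\mes F_k\le1/L_k$ such that every $\omega\notin F_k$ that is $(k-1)$-admissible and $k$-admissible is also $(k+1)$-admissible. For such $\omega$ and all $\theta,E$,
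\begin{equation}\label{pin}
\Delta_{L_{k+1}}(\theta,\omega,E)>1\ \Longrightarrow\ \operatorname{dist}(E,\Sigma_k(\theta,\omega))\le e^{-2L_{k-1}} .
\end{equation}
\end{thm}
\begin{proof}
Write $\ell=L_{k-1}$, $L=L_k$ and $L'=L_{k+1}$.

\smallskip
\emph{Step 1: a good annulus.} Apply Theorem \ref{freq}(a) with $D=L$ and $t=(\theta,E)\in[0,1]^b\times[-E_0,E_0]$ to the family
\[
\cB(\omega,t)=\{y\in[0,1]^b:P_\ell(\theta+y,\omega,E)>0\}.
\]
Its degree is at most $C\ell^{d+2}\le L$. Let $F_k$ be the exceptional set. A $(k-1)$-admissible $\omega$ is thin, by \eqref{sand} and because $e^{-L_{k-2}^2}<L^{-B}$. Fix $\omega$ as in the statement. By \eqref{sand}, for every $(\theta,E)$ there is $R\in\{L^{A^i}:0\le i<N\}$ such that
\begin{equation}\label{ann}
\text{all sites with }R<|n|\le R^A\text{ are }\ell\text{-good}.
\end{equation}
Note that $L\le R$ and $R^A\le L'$. Put $\Lambda=\Lambda_{R^A}$, and let $W:\ell^2(\Lambda)\to\ell^2(\Z^d)$ be the restriction of $T$ to functions supported in $\Lambda$.

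\smallskip
\emph{Step 2: if \eqref{ann} holds and $\nu(W)\ge e^{-R^{d+4}}$, then $\Delta_{L'}\le1$.} Since $W^*=\chi_\Lambda T$, the function $g=W(W^*W)^{-1}\delta_0$ satisfies
\[
Tg=\delta_0\ \text{ on }\Lambda,\qquad \|g\|\le e^{R^{d+4}} .
\]
Let $Q=R^A/4$, $G=e^{R^{d+4}+R}$ and $\kappa=\kappa_{2\ell}$. Apply Lemma \ref{max}(ii) at scale $\ell$ with $U=\{R<|n|\le R^A-\ell\}$. A site with $|n|\le2Q$ is at distance at least $|n|-R$ from the complement of $U$. Hence
\begin{equation}\label{gdec}
|g(n)|\le Ge^{-\kappa|n|}\quad(|n|\le2Q),\qquad |g(n)|\le G\quad(n\in\Z^d).
\end{equation}
We test \eqref{Delta} with $g'=\chi_{\Lambda_Q}g$. Up to sign, $(Tg'-\delta_0)(m)$ is the sum of $\lambda^{-1}S(m,n)g(n)$ over those $n$ for which exactly one of $m,n$ lies in $\Lambda_Q$. For every such pair, \eqref{gdec} gives
\[
e^{-\kappa|m-n|}|g(n)|\le Ge^{-\kappa\max(|m|,Q)} ,
\]
as one sees in each of the cases $|n|\le Q$, $Q<|n|\le2Q$ and $|n|>2Q$. Since $\rho-\kappa\ge\rho/4$, it follows from \eqref{hop} that $|(Tg'-\delta_0)(m)|\le CGe^{-\kappa\max(|m|,Q)}$. Now $\kappa-\kappa_{L'}\ge1/R$ and $Q/R\ge R^{d+5}/4$, so
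\[
\big\|e^{\kappa_{L'}|\cdot|}(Tg'-\delta_0)\big\|\le CGQ^{d/2}e^{-Q/R}\le e^{-R}.
\]
Also $e^{-L'}\|g'\|\le e^{-R}$. Thus $\Delta_{L'}\le2(L')^de^{-R}\le1$.

This also proves \eqref{pin}. Indeed, if $\Delta_{L'}>1$, then for the $R$ given by Step 1 we have $\nu(\chi_\Lambda W)\le\nu(W)<e^{-R^{d+4}}\le e^{-2\ell}$. The left side is the distance from $E$ to the spectrum of the restriction of $\lambda^{-1}H(\theta)$ to $\Lambda$.

\smallskip
\emph{Step 3: the measure estimate.} Fix $E$, one of the $N$ values of $R$, and a coordinate circle parametrized by $s$. Let $X$ be the set of $s$ for which \eqref{ann} holds and $\nu(W(s))<e^{-R^{d+4}}$. By Steps 1 and 2 it suffices to show that $\mes X\le e^{-L^2}/N$.

Cut the circle into arcs of length $\epsilon=1/\lceil e^{3\ell}\rceil$, and consider an arc containing a point $s_0\in X$. Recall that $|\Lambda|\le\ell^C$. By Lemma \ref{max}(i) at scale $\ell$,
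\begin{equation}\label{rank}
\|W(s_0)\psi\|\ge2e^{-2\ell}\|\psi\|\qquad\text{if }\psi\in\ell^2(\Lambda)\text{ vanishes on }\Lambda_R .
\end{equation}
Since $\omega$ is $k$-admissible and $|\Lambda|e^{-\ell^2}<\epsilon$, the arc contains a point $s_1$ at which all sites of $\Lambda$ are $L$-good. Lemma \ref{max}(i) at scale $L$ gives $\nu(W(s_1))\ge e^{-2L}$. By the analyticity of $v$,
\[
\|W(z)-W(s_1)\|\le C\epsilon\le e^{-2\ell}/|\Lambda|\qquad(z\in\C,\ |z-s_1|\le6\epsilon).
\]
Taking $z=s_0$ and using \eqref{rank}, we see that all but at most $|\Lambda_R|$ singular values of $W(s_1)$ are at least $e^{-2\ell}$. Apply Lemma \ref{mcl} at $s_1$ with
\[
p=|\Lambda|,\qquad M=|\Lambda_R|,\qquad\tau=2L,\qquad\sigma=e^{-2\ell},\qquad t=R^{d+4}.
\]
Since $M\tau\le CR^{d+1}$, the set $X$ meets the arc in measure at most $C\epsilon e^{-cR^3}$. Summing over the arcs gives $\mes X\le Ce^{-cL^3}\le e^{-L^2}/N$.
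\end{proof}

\section{Large deviation theorem and proof of Theorem \ref{mthm}}

\begin{thm}[LDT]\label{ldt}
Given $\delta>0$, there are $L_0$ and $\lambda_0$, depending only on $\delta,v,\rho,b,d$, such that for $\lambda\ge\lambda_0$ there is a set $\Omega_0\subset[0,1]^b$ with $\mes\Omega_0\ge1-\delta$ whose elements are $k$-admissible for all $k\ge1$ and satisfy \eqref{pin} for all $k\ge2$.
\end{thm}
\begin{proof}
Fix a small $\epsilon>0$ with $1/\epsilon\in\Z$, such that $v$ is holomorphic and bounded within distance $6\epsilon$ of $\R^b$. By Lemma \ref{coord}, analyticity and compactness, the maximum of $|v-E|$ on any arc of length $\epsilon$ of a coordinate circle is at least $c$, uniformly in $E$. Apply \eqref{cartan} on each arc, centered at a point where this maximum is attained. We find that $\{|v-E|<\eta\}$ meets every coordinate circle in measure at most $C\eta^c$.

Let $k\in\{1,2\}$, $L=L_k$ and $\lambda\ge\lambda_0:=e^{L_2}$. If $|v(\theta)-E|\ge e^{-L/2}$, take $g=\delta_0/(v(\theta)-E)$ in \eqref{Delta}. Then $Tg-\delta_0=\lambda^{-1}Sg$, so
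\[
\Delta_L\le L^de^{L/2}\big(C\lambda^{-1}+e^{-L}\big)\le1 .
\]
The remaining $\theta$ have measure at most $Ce^{-cL_k}\le e^{-L_{k-1}^2}$ on each coordinate circle. So every $\omega$ is $1$-admissible and $2$-admissible. By Theorem \ref{step} and induction we may take $\Omega_0=[0,1]^b\setminus\bigcup_{k\ge2}F_k$, once $L_0$ is so large that $\sum_k1/L_k\le\delta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mthm}]
Fix $\lambda\ge\lambda_0$ and $x\in[0,1]^b$. For $k\ge2$, let $\cB_k$ be the set of $(\omega,y)\in[0,1]^{2b}$ such that, for some $|E|\le E_0$ and some $n_0\in\Lambda_{L_k}$,
\begin{equation}\label{double}
P_{L_{k+1}}(x+\{n_0\omega\},\omega,E)>0\quad\text{and}\quad P_{L_{k-1}}(x+y,\omega,E)>0 .
\end{equation}
Its degree is at most $D_k=L_{k+1}^{C_1}$, with $C_1$ independent of $k$.

Let $\omega\in\Omega_0$. By \eqref{sand} and \eqref{pin}, the first inequality in \eqref{double} puts $E$ within $e^{-2L_{k-1}}$ of a point $E'$ of the set $\bigcup_{n_0\in\Lambda_{L_k}}\Sigma_k(x+n_0\omega,\omega)$, which has at most $L_{k+1}^C$ elements. By Lemma \ref{poly}, the second inequality then gives $\Delta_{L_{k-1}}(x+y,\omega,E')>1$. Since $\omega$ is $(k-1)$-admissible, $\cB_k(\omega)$ meets every line parallel to a coordinate axis in measure at most $L_{k+1}^Ce^{-L_{k-2}^2}$. For large $k$ this is smaller than any fixed negative power of $D_k$, so $\omega$ is thin.

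Apply Theorem \ref{freq}(b) to $\cB_k$, with $D=D_k$ and with $N+b+1$ in place of $N$. Put $M_k=D_k^{A^b}$, so that $M_{k+1}=D_k^{A^{N+b}}$. Since $\sum_k1/D_k<\infty$, the Borel--Cantelli lemma gives a set $\Omega\subset\Omega_0$ of the same measure such that, for $\omega\in\Omega$ and all sufficiently large $k$,
\begin{equation}\label{far}
\{n\omega\}\notin\cB_k(\omega)\qquad\text{for }M_k<|n|\le M_{k+1}^A .
\end{equation}

Fix $\omega\in\Omega$, and let $\psi$ be a polynomially bounded solution of $T(x,\omega,E)\psi=0$ with $\psi(n_0)\ne0$ for some $n_0$. From here on, how large $k$ must be also depends on $\omega$ and $\psi$. By \eqref{sub}, the site $n_0$ is not $L_{k+1}$-good for large $k$, so the first inequality in \eqref{double} holds. By \eqref{far} and \eqref{sand}, every site of $U=\{M_k<|m|\le M_{k+1}^A\}$ is then $L_{k-1}$-good. If $2M_k\le|n|\le2M_{k+1}$, then $n$ is at distance at least $|n|/2$ from the complement of $U$. Lemma \ref{max}(ii) gives, for large $k$,
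\[
|\psi(n)|\le\sup_{|m-n|\ge|n|/2}e^{-\rho|m-n|/2}|\psi(m)|\le e^{-\rho|n|/5}.
\]
These ranges cover all large $|n|$. So every polynomially bounded solution decays exponentially.

It remains to recall the Schnol--Berezanskii argument \cite{ber}. Let $\mu_{mn}$ be the matrix elements of the spectral resolution of $\lambda^{-1}H(x)$, and let $\mu=\sum_n(1+|n|)^{-2d}\mu_{nn}$. For $\mu$-almost every $E$, the functions $\psi_n(m)=\frac{d\mu_{mn}}{d\mu}(E)$ satisfy $|\psi_n(m)|\le(1+|m|)^d(1+|n|)^d$ and $T\psi_n=0$, and they do not all vanish. By what we have proved, $\mu$-almost every $E$ is an eigenvalue. Hence $H(x)$ has pure point spectrum, and its eigenfunctions decay exponentially.
\end{proof}

\end{document}
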